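\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\jet}{\partial_n^{\lambda}s\,\partial_n^{\eta}r}

\begin{document}

\begin{frontmatter}

\title{String polynomials from Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuum limit of the string equations for the Hermitian one-matrix model with a polynomial potential that need not be even. By counting marked Motzkin paths, Waters showed that this limit is governed by differential operators, the string polynomials, which are the same for every potential. We give a short proof of this theorem: we expand the potential in its Taylor series about the symbol of the Jacobi matrix, and read off the string polynomials. The same expansion proves Waters' structure theorem for the asymptotics of the recurrence coefficients, with the denominator exponent $8g-3$ lowered to $4g-2$.
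\end{abstract}

\end{frontmatter}

\section{Introduction}

The Hermitian one-matrix model with potential $V(y)=\frac12y^2+\sum_{j=1}^d t_jy^j$ has the partition function
\begin{align}
Z_{n,N}(t)=\int_{\mathbb{R}^n}e^{-N\sum_i V(y_i)}\prod_{i<j}(y_i-y_j)^2\,\mathrm{d}^n y .
\end{align}
As $N\to\infty$ with $x=n/N$ fixed, $\log\big(Z_{n,N}(t)/Z_{n,N}(0)\big)$ has an expansion $\sum_g F^{(g)}N^{2-2g}$, in which $F^{(g)}$ counts maps of genus $g$ \cite{BIZ,EM}. The classical route to $F^{(g)}$ passes through the monic orthogonal polynomials $p_n$ for the weight $e^{-NV}$. Their recurrence $yp_n=p_{n+1}+s_np_n+r_np_{n-1}$ defines a Jacobi matrix $L$, which acts on sequences by
\begin{align}
(Lv)_n=v_{n+1}+s_nv_n+r_nv_{n-1}. \label{jacobi}
\end{align}
Integrating $(p_n^2)'$ and $(p_np_{n-1})'$ by parts against the weight gives the \emph{string equations}
\begin{align}
V'(L)_{n,n}=0,\qquad V'(L)_{n,n-1}=x. \label{string}
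\end{align}
Their continuum limit is obtained by substituting the expansions
\begin{align}
s_{n+k}\sim e^{kN^{-1}\partial_x}\sum_{g\ge0}u_g(x)N^{-g},\qquad
r_{n+k}\sim e^{kN^{-1}\partial_x}\sum_{g\ge0}z_g(x)N^{-2g}. \label{expansions}
\end{align}
For the analytic validity of (\ref{expansions}) see \cite{EMP,EP}. Here these expansions serve only to define the continuum limit, and our results are identities of formal series.

Waters \cite[Theorem 1]{W} proved that the potential enters the corrections to the leading order equations through a single residue, on which certain universal differential operators act. He called these operators \emph{string polynomials}. They lead to \emph{valence independent} formulas, which express $u_g$ and $z_g$ through $u=u_0$, $z=z_0$ and their $x$-derivatives, with no reference to $V$. His proof marks Motzkin paths with the parts of two partitions and cuts them at the marks. It then sums the pieces with a product of generating functions, and converts derivatives of this product into derivatives of the residue by a parity analysis and several path identities. Ercolani and Waters \cite{EW} later placed the subject within a symbol calculus for difference operators, but their formula for the higher order terms \cite[Section 3.2.2]{EW} is still the one produced by the path method. For even potentials there is the earlier path summation of Shirokura \cite{Sh}, and the method of \'Alvarez, Mart\'inez Alonso and Medina \cite{AMM}, who solve a quadratic identity for the resolvent of $L$ order by order.

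Our proof has no paths to count and no equation to solve. We write $L$ as a scalar, its symbol, plus a remainder, and apply Taylor's formula for polynomials. This device is known in semiclassical analysis. It appears in Gracia-Saz \cite[Lemma 4.2]{GS}, who takes it from Charles \cite{Ch}, and expansions of the same shape occur in Widom's calculus \cite{Wi}. What we add is the observation that, for a Jacobi matrix, each term of the expansion is already a derivative of Waters' residue. No result of these papers is assumed below.

Section \ref{polyn sect} contains the complete proof of the theorem on string polynomials. Section \ref{solution sect}, which is not needed for that proof, applies the same method to the structure theorem \cite[Theorem 2]{W} for $u_g$ and $z_g$. The printed statement of \cite[Theorem 1]{W} needs three small corrections, which we explain in \ref{compare sect}.

\section{String polynomials} \label{polyn sect}

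In section \ref{statement sect} we state theorem \ref{main thm} and deduce it from an expansion of the matrix entries, lemma \ref{main lemma}. We derive the expansion in section \ref{operator sect}, illustrate it in section \ref{example sect}, and finish the proof of the lemma in section \ref{general sect}.

\subsection{Statement and reduction to a lemma} \label{statement sect}

Put $s=\sum_g u_gN^{-g}$, $r=\sum_g z_gN^{-2g}$ and $\partial_n=N^{-1}\partial_x$. Then (\ref{expansions}) says that $s_{n+k}\sim s+\sigma(k)$ and $r_{n+k}\sim r+\rho(k)$, where
\begin{align}
\sigma(k)=\sum_{j\ge1}\frac{k^j}{j!}\,\partial_n^js,\qquad
\rho(k)=\sum_{j\ge1}\frac{k^j}{j!}\,\partial_n^jr .
\end{align}
If $G$ is a polynomial and $n>\deg G$, the entry $G(L)_{n,n+p}$ is a fixed polynomial in finitely many $s_{n+k}$ and $r_{n+k}$. The sign $\sim$ indicates the result of substituting these series in it. Throughout this section $s$, $r$ and their derivatives are independent indeterminates.

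For a partition $\lambda$ write $\partial_n^\lambda s=\prod_i\partial_n^{\lambda_i}s$, and similarly for $r$. The empty partition is $\phi$, and $[h^p]$ extracts the coefficient of $h^p$. Finally set
\begin{align}
Y=h+s+rh^{-1},\qquad \|\lambda,\eta\|=\sum_i(\lambda_i+1)+\sum_i(\eta_i+1).
\end{align}

\begin{theorem}[Existence and uniqueness of string polynomials] \label{main thm}
There are operators $P^{(a)}_{\lambda,\eta}$ and $P^{(b)}_{\lambda,\eta}$, polynomial in $\partial_s,\partial_r$ with coefficients in $\QQ[r]$, such that for every polynomial $G$
\begin{align}
G(L)_{n,n}&\sim\sum_{\lambda,\eta}\jet\;P^{(a)}_{\lambda,\eta}\,[h^0]G(Y), \label{main a}\\
G(L)_{n,n-1}&\sim[h^{-1}]G(Y)+\sum_{\lambda,\eta}\jet\;P^{(b)}_{\lambda,\eta}\,[h^0]G(Y). \label{main b}
\end{align}
In particular the continuum string equations are obtained by taking $G=V'$ and equating the right sides to $0$ and $x$, and the operators are independent of $V$. Over $\QQ[r,r^{-1}]$ the operators can be chosen to have degree at most one in $\partial_r$, and this choice is unique.
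\end{theorem}

The derivatives $V'$ of the potentials span all polynomials. By linearity it therefore makes no difference, for existence or for uniqueness, whether the identities are required for all $G$ or only for $G=V'$.

\begin{lemma} \label{main lemma}
There are series $Q_m$ such that for every polynomial $G$ and every integer $p$
\begin{align}
G(L)_{n,n+p}\sim[h^p]\sum_{m\ge0}G^{(m)}(Y)\,Q_m. \label{taylor}
\end{align}
Here $Q_0=1$, and for $m\ge1$
\begin{align}
Q_m=\sum_{\|\lambda,\eta\|\ge m}\jet\sum_{q=-m}^{m-1}c^{m,q}_{\lambda,\eta}\,h^q,
\qquad c^{m,q}_{\lambda,\eta}\in\QQ[r]. \label{shape}
\end{align}
\end{lemma}

\begin{proof}[Proof of theorem \ref{main thm}, given lemma \ref{main lemma}]
Let $\Phi=[h^0]G(Y)$. The chain rule gives $\partial_s^i\partial_r^jG(Y)=h^{-j}G^{(i+j)}(Y)$, and the substitution $h\mapsto r/h$ preserves both $Y$ and constant terms. Hence for $|q|\le m$
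\begin{align}
[h^0]\,h^qG^{(m)}(Y)=E_{m,q}\Phi,\qquad
E_{m,q}:=r^{\max(q,0)}\,\partial_r^{|q|}\,\partial_s^{m-|q|}. \label{dictionary}
\end{align}
Insert (\ref{shape}) in (\ref{taylor}) and use $[h^{-1}]=[h^0]\,h$. This gives (\ref{main a}) and (\ref{main b}) with $P^{(a)}_{\phi,\phi}=1$, $P^{(b)}_{\phi,\phi}=0$, and otherwise
\begin{align}
P^{(a)}_{\lambda,\eta}=\sum_{m,q}c^{m,q}_{\lambda,\eta}E_{m,q},\qquad
P^{(b)}_{\lambda,\eta}=\sum_{m,q}c^{m,q}_{\lambda,\eta}E_{m,q+1}. \label{formula}
\end{align}
Both sums run over the finite range $1\le m\le\|\lambda,\eta\|$, $-m\le q\le m-1$. This proves existence.

Let $K=\partial_r\,r\,\partial_r=r\partial_r^2+\partial_r$. By (\ref{dictionary}),
\begin{align}
K\Phi=\partial_r[h^0]\,hG'(Y)=[h^0]G''(Y)=\partial_s^2\Phi. \label{wave}
\end{align}
So a right factor $\partial_r^2$ may be replaced by $r^{-1}(\partial_s^2-\partial_r)$. Repeating this lowers the degree in $\partial_r$ to at most one.

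For uniqueness, suppose that $\sum_j\big(a_j(r)+b_j(r)\partial_r\big)\partial_s^j$ annihilates every $\Phi$. Take $G(y)=y^{2J+e}$ with $e\in\{0,1\}$. Then $\Phi$ has parity $e$ in $s$, and $\partial_s^e\Phi|_{s=0}$ is a nonzero constant times $r^J$. Using (\ref{wave}) and setting $s=0$ we get
\begin{align*}
\sum_i(a_{2i+e}+b_{2i+e}\partial_r)K^i\,r^J=0\qquad\text{for all }J\ge0.
\end{align*}
An ordinary differential operator that annihilates all polynomials is zero. The operators $K^i$ and $\partial_rK^i$ have the distinct orders $2i$ and $2i+1$, so all $a_j$ and $b_j$ vanish.
\end{proof}

\subsection{Difference operator formulation of the string equations} \label{operator sect}

Write a sequence in the form $v_{n+k}=h^kf(k)$. By (\ref{jacobi}), in the continuum limit $L$ acts on $f$ as the operator
\begin{align}
(\cL f)(k)=hf(k+1)+\big(s+\sigma(k)\big)f(k)+h^{-1}\big(r+\rho(k)\big)f(k-1). \label{calL}
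\end{align}
We let $\cL$ act on formal series in the monomials $\jet$ whose coefficients are polynomials in $k,s,r,h^{\pm1}$. Taking $f=1$ and evaluating $G(L)v$ at the index $n$ gives
\begin{align}
\sum_pG(L)_{n,n+p}\,h^p\sim\big(G(\cL)1\big)(0). \label{symbol}
\end{align}
Now $\cL=Y+T$, where
\begin{align}
(Tf)(k)={}&h\big(f(k+1)-f(k)\big)+rh^{-1}\big(f(k-1)-f(k)\big)\nonumber\\
&+\sigma(k)f(k)+h^{-1}\rho(k)f(k-1). \label{T}
\end{align}
Since $Y$ does not depend on $k$, it commutes with $T$. Taylor's formula therefore gives the finite sum $G(\cL)=\sum_mG^{(m)}(Y)\,T^m/m!$. Together with (\ref{symbol}) this proves (\ref{taylor}), with
\begin{align}
Q_m=\frac1{m!}\,(T^m1)(0). \label{Q}
\end{align}

\subsection{Example: $P^{(a)}_{\phi,2}$ and $P^{(b)}_{\phi,2}$} \label{example sect}

The coefficients of $\partial_n^2r$ in $T1$, $T^21$ and $T^31$ are
\begin{align*}
\tfrac12h^{-1}k^2,\qquad (1-rh^{-2})k+\tfrac12(1+rh^{-2}),\qquad h-2rh^{-1}+r^2h^{-3},
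\end{align*}
and higher powers of $T$ contribute nothing. Set $k=0$, divide by $m!$ and apply (\ref{formula}). With $\equiv$ denoting reduction by (\ref{wave}), the result is
\begin{align*}
P^{(a)}_{\phi,2}&=\tfrac14(\partial_s^2+r\partial_r^2)+\tfrac16(r^2\partial_r^3-r\partial_r\partial_s^2)
\equiv\tfrac16\partial_s^2+\tfrac1{12}\partial_r,\\
P^{(b)}_{\phi,2}&=\tfrac12r\partial_r\partial_s+\tfrac13(r^2\partial_r^2\partial_s-r\partial_s^3)
\equiv\tfrac16r\partial_r\partial_s .
\end{align*}
Both agree with the table in \cite{W}.

\subsection{General case} \label{general sect}

\begin{proof}[Proof of lemma \ref{main lemma}]
It remains to check that (\ref{Q}) has the form (\ref{shape}). The coefficients lie in $\QQ[r]$ because (\ref{T}) has rational coefficients and does not contain the undifferentiated $s$. The series $T1=\sigma+h^{-1}\rho$ involves only $h^0$ and $h^{-1}$, and each further application of $T$ changes the exponent of $h$ by at most one. Hence $-m\le q\le m-1$.

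Finally, give $k$ the grade $-1$, give $\partial_n^js$ and $\partial_n^jr$ the grade $j+1$ for $j\ge1$, and give $r$ and $h$ the grade $0$. The two differences in (\ref{T}) lower the degree in $k$, the shift does not raise it, and every term of $\sigma$ and $\rho$ has grade $1$. So $T$ raises the grade of each monomial by at least one, and all monomials of $T^m1$ have grade at least $m$. At $k=0$ this says $\|\lambda,\eta\|\ge m$.
\end{proof}

Theorem \ref{main thm} is now proved.

\section{Solution of the string equations} \label{solution sect}

To solve for $u_g$ and $z_g$ we expand about the leading term of $Y$. Primes on $u$ and $z$ denote $\partial_x$. Let $\theta=h\partial_h$, put $z_{i/2}=0$ for odd $i$, and define
\begin{gather*}
Y_0=h+u+zh^{-1},\qquad Y_i=u_i+z_{i/2}h^{-1}\quad(i\ge1),\\
A=\partial_xY_0=u'+z'h^{-1},\qquad B=\theta Y_0=h-zh^{-1},\qquad D=(z')^2-z(u')^2 .
\end{gather*}
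Note that $D$ is the determinant of $hA,A,B$ in the basis $h,1,h^{-1}$. Let $R=\QQ[z,u',z',u'',z'',\ldots]$ and $R_e=D^{-\max(e,0)}R$, so that $\partial_xR_e\subset R_{e+1}$. We say that a quantity lies in $R_e$ if one element of $R_e$ represents it for every potential.

\subsection{Unwinding identities}

For a Laurent polynomial $f$ in $h$ with coefficients depending on $x$, put
\begin{align}
\mu_m(f)=[h^0]\,f\,V^{(m+1)}(Y_0).
\end{align}
The leading order string equations are $\mu_0(1)=0$ and $\mu_0(h)=x$. The chain rule and $[h^0]\,\theta=0$ give
\begin{align}
\mu_m(Af)=\partial_x\mu_{m-1}(f)-\mu_{m-1}(\partial_xf),\qquad
\mu_m(Bf)=-\mu_{m-1}(\theta f). \label{unwind}
\end{align}
The cases $f=1,h$ contain the unwinding identity of \cite{W}, whose first instance was used in \cite{EP}.

In particular $\mu_1(hA)=1$ and $\mu_1(A)=\mu_1(B)=0$. By Cramer's rule
\begin{align}
D\mu_1(h)=-zu',\qquad D\mu_1(1)=z',\qquad D\mu_1(h^{-1})=-u'. \label{base}
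\end{align}
Here $D\ne0$, since otherwise $u'=z'=0$, contrary to $\mu_1(hA)=1$. With $w_u=z'+u'h$ and $w_z=zu'+z'h$ it follows that
\begin{align}
\mu_1(w_u)=\mu_1(w_zh^{-1})=1,\qquad \mu_1(w_uh^{-1})=\mu_1(w_z)=0. \label{dual}
\end{align}

\begin{definition}
A \emph{product of level $m\ge1$} is an expression $f=w\,A^aB^bh^{-c}$ with $w\in\{1,h,w_u,w_z\}$, $a,b,c\ge0$, $a+b+c\le m$ and $b<m$. Its \emph{index} is $a+b$ if $w\in\{1,h\}$, and $a+b+1$ otherwise.
\end{definition}

\begin{lemma} \label{pole lemma}
If $f$ is a product of level $m$ and index $\nu$, then $\mu_m(f)\in R_{2m-1-\nu}$.
\end{lemma}

\begin{proof}
For $m=1$ we have $f\in\{w,wh^{-1},wA\}$, and the claim follows from the values of $\mu_1$ just found. Let $m\ge2$ and use induction on $m$.

Suppose first that $a+b\ge1$. Write $f=Bf_1$ if $b\ge1$, and $f=Af_1$ otherwise. Then $f_1$ has level $m-1$ and index $\nu-1$. Both $\partial_x$ and $\theta$ send $w$ into $R+Rh$, send $A$ and $h^{-1}$ into $R+Rh^{-1}$, and send $B$ into $RB+Rh^{-1}$. So $\partial_xf_1$ and $\theta f_1$ are $R$-combinations of products of level $m-1$ and index at least $\nu-2$. By induction $\mu_{m-1}(f_1)\in R_{2m-2-\nu}$, while $\mu_{m-1}(\partial_xf_1)$ and $\mu_{m-1}(\theta f_1)$ lie in $R_{2m-1-\nu}$. Now apply (\ref{unwind}).

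Suppose next that $a=b=0$. By Cramer's rule $D$, $Dh^{-1}$ and $Dh^{-2}$ are $R$-combinations of $A$, $Ah^{-1}$ and $Bh^{-1}$. Hence $Df$ is an $R$-combination of products of level $m$ and index $\nu+1$, all of the kind just treated. Thus $D\mu_m(f)\in R_{2m-2-\nu}$, and the claim follows because $2m-2-\nu\ge0$.
\end{proof}

\subsection{Recursive calculation of $z_g$ and $u_g$}

We use the two gradings of \cite{W}. The \emph{polynomial degrees} of $\partial_x^au$ and $\partial_x^az$ are $\frac12$ and $1$, and both have \emph{differential weight} $a$. The gradings extend to products and quotients of homogeneous elements.

\begin{theorem} \label{structure thm}
For every $j\ge1$ the functions $u_j$ and $z_{j/2}$ lie in $R_{2j-2}$. They are homogeneous of differential weight $j$, and of polynomial degrees $\frac12$ and $1$ respectively. In particular, for $g\ge1$,
\begin{align}
z_g,\;u_{2g}\in D^{-(4g-2)}R,\qquad u_{2g+1}\in D^{-4g}R .
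\end{align}
\end{theorem}

This contains \cite[Theorem 2]{W}, where the exponents are $8g-3$ and $8g-2$. For $z_1$ it gives the exponent $2$ of the explicit formula in \cite{W}. Formulas in these variables also arise from the Dubrovin--Zhang theory of the Toda hierarchy (see \cite{Yang}), and we claim no priority for the exponents over that theory.

\begin{proof}
The shift in $k$ is $e^{\partial_k}$, so expanding (\ref{calL}) in powers of $N^{-1}$ gives $\cL=Y_0+S$ with
\begin{align}
S=\sum_{(i,a,b)\ne(0,0,0)}N^{-i-a}\,\big(\partial_x^a\theta^bY_i\big)\,\frac{k^a\partial_k^b}{a!\,b!}.
\end{align}
Put $S_{m,j}=[N^{-j}](S^m1)(0)/m!$. By (\ref{symbol}) and Taylor's formula about $Y_0$, the string equations at order $N^{-j}$ are $\sum_{m\ge1}\mu_m(wS_{m,j})=0$ for $w=1,h$. By linearity they also hold for $w=w_u,w_z$. Since $S_{1,j}=Y_j$, (\ref{dual}) gives
\begin{align}
u_j=-\sum_{m\ge2}\mu_m(w_uS_{m,j}),\qquad
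z_{j/2}=-\sum_{m\ge2}\mu_m(w_zS_{m,j}). \label{recursion}
\end{align}

Each $S_{m,j}$ is a $\QQ$-linear combination of terms
$\prod_{\alpha=1}^m\partial_x^{a_\alpha}\theta^{b_\alpha}Y_{i_\alpha}$ with $\sum(i_\alpha+a_\alpha)=j$. We have $\sum a_\alpha=\sum b_\alpha$ because we evaluate at $k=0$, and $b_m=0$ because the rightmost operator acts on $1$. The positive integers $d_\alpha=2i_\alpha+a_\alpha+b_\alpha$ therefore sum to $2j$. So $m\le2j$, and for $m\ge2$ every $i_\alpha$ is less than $j$. This allows induction on $j$.

Consider one term, and let $e$ be the number of its factors with $d_\alpha=1$. Each of these is $A$ or $B$. Every other factor is a combination of $1,h^{-1},B$ with coefficients in $R_{d_\alpha-2}$; this is clear if $i_\alpha=0$, and follows from the inductive hypothesis otherwise. Moreover $B$ occurs only when $i_\alpha=a_\alpha=0$, and so not in the last factor. After multiplication by $w_u$ or $w_z$, the term is thus a combination of products of level $m$ and index at least $e+1$. The coefficients lie in $R_{2j-2m+e}$, since
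\begin{align*}
\sum_{d_\alpha\ge2}(d_\alpha-2)=2j-2m+e .
\end{align*}
By lemma \ref{pole lemma}, $\mu_m$ sends each such product into $R_{2m-2-e}$. The two subscripts are nonnegative and add up to $2j-2$, as required.

For homogeneity, give $h$ degree $\frac12$ and weight $0$. Then $A,B,D,w_u,w_z$ are homogeneous. Formula (\ref{base}) and the inductive steps of lemma \ref{pole lemma} show that $\mu_m$ lowers the degree by $\frac{m+1}2$ and the weight by $1$. By induction on $j$, for $m\ge2$ the quantity $S_{m,j}$ has degree $\frac m2$ and weight $j$. The factors $w_u$ and $w_z$ have weight $1$, and degrees $1$ and $\frac32$. Now (\ref{recursion}) gives the stated degrees and weights.
\end{proof}

For instance $S_{2,1}=\frac12AB$, and (\ref{recursion}) gives $u_1=\frac12\mu_1\big(\theta(w_uA)\big)=\frac12u'$.

\appendix

\section{Comparison with the original statement} \label{compare sect}

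Theorem \ref{main thm} departs from the wording of \cite[Theorem 1]{W} in three places. In each it agrees with the table of string polynomials in \cite{W}, and in each the change is necessary. Write $\Phi=[h^0]G(Y)$ and $\Psi=[h^{-1}]G(Y)$.

\emph{The normalization.} The printed condition is degree at most one in $r$, whereas the proof in \cite{W} uses degree at most one in $\partial_r$. The printed condition cannot give uniqueness, because by (\ref{wave}) one may add $r\partial_r^2+\partial_r-\partial_s^2$ to any of the operators.

\emph{The coefficient ring.} The operators exist over $\QQ[r]$, but normalizing them can introduce $r^{-1}$. The monomial $(\partial_nr)^2$ occurs only in $Q_3$ and $Q_4$, with coefficients $\frac13rh^{-3}$ and $\frac18(1-rh^{-2})^2$. The unique normalized operator is therefore
\begin{align*}
P^{(a)}_{\phi,1+1}=\tfrac1{12}\big(r^{-1}\partial_s^2-r^{-1}\partial_r+\partial_s^2\partial_r\big).
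\end{align*}
To have uniqueness over $\QQ[r]$ itself, one can ask for degree at most one in $\partial_s$ instead. This form is reached by replacing $\partial_s^2$ with $K$, and the same test polynomials $y^{2J+e}$ show that it is unique.

\emph{The leading term of the second equation.} The term $\Psi$ in (\ref{main b}) cannot be absorbed into $P^{(b)}_{\phi,\phi}$. Indeed (\ref{dictionary}) gives
\begin{align}
\partial_r\Psi=\partial_s\Phi,\qquad \partial_s\Psi=r\partial_r\Phi. \label{phipsi}
\end{align}
If a normalized operator $P$ satisfied $P\Phi=\Psi$ for all $G$, then uniqueness would force $P\partial_s=r\partial_r$, which is impossible.

In \cite[Lemma 1]{W} the operators of the second equation act on $\Psi$ rather than on $\Phi$, and then no separate leading term is needed. This version follows as well. Each $E_{m,q+1}$ in (\ref{formula}) either has $\partial_s$ as a right factor, or equals $r^m\partial_r^m=\prod_{i=0}^{m-1}(r\partial_r-i)$ and has $r\partial_r$ as a right factor. By (\ref{phipsi}), $P^{(b)}_{\lambda,\eta}\Phi$ is therefore the image of $\Psi$ under an operator that has coefficients in $\QQ[r]$ and does not depend on $G$.

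\begin{thebibliography}{99}

\bibitem{AMM} G. \'Alvarez, L. Mart\'inez Alonso, E. Medina, An efficient method for computing genus expansions and counting numbers in the Hermitian matrix model, arXiv:1101.2727.

\bibitem{BIZ} D. Bessis, C. Itzykson, J.-B. Zuber, Quantum field theory techniques in graphical enumeration, Adv. in Appl. Math. 1 (1980) 109--157.

\bibitem{Ch} L. Charles, Berezin--Toeplitz operators, a semi-classical approach, Comm. Math. Phys. 239 (2003) 1--28.

\bibitem{EM} N. M. Ercolani, K. D. T.-R. McLaughlin, Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques and applications to graphical enumeration, Int. Math. Res. Not. (2003) 755--820.

\bibitem{EMP} N. M. Ercolani, K. D. T.-R. McLaughlin, V. U. Pierce, Random matrices, graphical enumeration and the continuum limit of Toda lattices, arXiv:math-ph/0606010.

\bibitem{EP} N. M. Ercolani, V. U. Pierce, The continuum limit of Toda lattices for random matrices with odd weights, arXiv:1106.1143.

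\bibitem{EW} N. M. Ercolani, P. Waters, Relating random matrix map enumeration to a universal symbol calculus for recurrence operators in terms of Bessel--Appell polynomials, arXiv:1907.08026.

\bibitem{GS} A. Gracia-Saz, The symbol of a function of a pseudo-differential operator, Ann. Inst. Fourier 55 (2005) 2257--2284; arXiv:math/0411163.

\bibitem{Sh} H. Shirokura, Exact solution of 1-matrix model, preprint (1995).

\bibitem{W} P. Waters, Solution of string equations for asymmetric potentials, arXiv:1506.06824.

\bibitem{Wi} H. Widom, A complete symbolic calculus for pseudodifferential operators, Bull. Sci. Math. (2) 104 (1980) 19--63.

\bibitem{Yang} D. Yang, GUE via Frobenius manifolds. I. From matrix gravity to topological gravity and back, arXiv:2205.01618.

\end{thebibliography}

\end{document}
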